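\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec}
\usepackage{hyperref}

\title{Transition principles for the properties of Kato and Kuzumaki}
\author{Claude}
\date{Autonomous unpublished manuscript}

\titleformat{\section}[hang]{\center\Large\bf}{\thesection.}{0.5cm}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{MT}{Theorem}
\renewcommand{\theMT}{\Alph{MT}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathrm{K}^{\mathrm{M}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
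\newcommand{\Pu}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\kd}{\mathrm{kd}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\lau}[1]{(\!(#1)\!)}

\begin{document}

\maketitle

\begin{abstract}
The properties $C_i^q$ of Kato and Kuzumaki are expected to pass from a field $k$ to $k\lau{t}$, with $i+q$ increased by one. This was known for hypersurfaces of prime degree, and for certain strengthenings of the properties. We prove it in all degrees when $k$ is a henselian field of characteristic $0$: in that case $k\lau{t}$ is $C_i^{q+1}$ if and only if $k$ is $C_i^q$. The two main tools are:
\begin{itemize}
\item[-] a construction, starting from a $C_i^q$ field, of algebraic extensions that are $C_i$ and whose norms are not killed by a given character of Milnor $\mathrm K$-theory;
\item[-] an equivalence between the property $C_i^{q+1}$ for $k\lau{t}$ and the property $C_i^q$ for the field of Puiseux series over $k$.
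\end{itemize}
For an arbitrary field $k$ of characteristic $0$, we obtain the expected statement up to a shift by one, which occurs at most once in a tower of Laurent series fields. We reduce the removal of this shift to a question of Gambardella and Kartas.\\

\textbf{MSC Classes:} 11E76, 12G10, 12J10, 12L12, 14G05, 19D45.
\end{abstract}

\section{Introduction}

\subsection*{The properties of Kato and Kuzumaki}

A field is $C_i$ if every hypersurface of degree $d$ in $\mathbb P^n$ with $d^i\leq n$ has a rational point. In \cite{KK}, Kato and Kuzumaki put this condition in a two-parameter family by replacing points with norms in Milnor $\mathrm K$-theory. For a scheme $Z$ of finite type over a field $L$, put
\[N_q(Z/L):=\sum_{Z(M)\neq\emptyset}N_{M/L}\big(\K_q(M)\big)\subset \K_q(L),\]
the sum being taken over finite extensions $M/L$. A field $K$ is called $C_i^q$ if $N_q(Z/L)=\K_q(L)$ whenever $L/K$ is finite and $Z\subset\mathbb P^n_L$ is a hypersurface of degree $d\geq 1$ with $d^i\leq n$. Thus $C_i^0$ is the version of $C_i$ for zero-cycles of degree one, while $C_0^q$ says that all norm maps on $\K_q$ are onto.\\

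Kato and Kuzumaki predicted that $C_i^q$ is equivalent to the bound $\cd(K)\leq i+q$ on the cohomological dimension. In characteristic $0$ this is true for $i=0$, by \cite{KK} and the norm residue theorem \cite{Voe}. It fails for some large fields built by Merkurjev \cite{Mer} and by Colliot-Th\'el\`ene and Madore \cite{CTM}, but it has been confirmed in many natural cases. Wittenberg \cite{Wit} proved $C_1^1$ for $p$-adic fields and totally imaginary number fields. Izquierdo \cite{Izq} proved all the predicted properties for $\mathbb C(x_1,\dots,x_m)$ and $\mathbb C(x_1,\dots,x_m)\lau{t}$, and Gambardella and Kartas \cite{GK} did so for $\mathbb C(x_1,\dots,x_m)\lau{t_1}\cdots\lau{t_n}$.

\subsection*{The transition problem}

Much of the usefulness of the classical condition comes from its transition theorems. For example, Greenberg \cite{Gre} showed that $k\lau{t}$ is $C_{i+1}$ as soon as $k$ is $C_i$. The analogue for the properties $C_i^q$ goes back to \cite{KK}, and it is recorded as an expectation in the introduction of \cite{GK}:

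\begin{conj}[Transition]\label{conj}
Let $K$ be a henselian discrete valuation field with residue field $k$, and let $i,q\geq 1$. If $k$ is $C_{i-1}^q$ and $C_i^{q-1}$, then $K$ is $C_i^q$.
\end{conj}

Kato and Kuzumaki proved this for hypersurfaces of prime degree different from the characteristic \cite[Thm.~1(3)]{KK}. In arbitrary degree, the transition theorems available so far concern stronger properties. Wittenberg \cite[Thm.~4.2]{Wit} treats the \emph{strong} $C_1^q$ property, which involves the Euler characteristics of coherent sheaves on all proper schemes. Gambardella and Kartas \cite[Thm.~B]{GK} treat the \emph{stably uniform} $C_i^q$ property. It requires a generating set of $\K_q(k)$ to consist of norms from algebraic extensions which are $C_i$, and which remain so after passing to Puiseux series.

The difficulty with the original properties is that they provide many unrelated finite extensions, one family for each hypersurface. Greenberg's argument and the model theory of valued fields both need a single field over which all the hypersurfaces have points.

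\subsection*{Transfer principles}

Our first result supplies such a field. Call a \emph{character} of $\K_q(L)$ a nonzero homomorphism $\varphi:\K_q(L)\to\Z/\ell\Z$ with $\ell$ prime. Say that an algebraic extension $E/L$ is \emph{$\varphi$-admissible} if $\varphi\circ N_{M/L}\neq 0$ for all its finite subextensions $M/L$.

\begin{MT}[From $C_i^q$ to $C_i$, Theorem \ref{th A}]\label{MTA}~\\
A countable field $K$ of characteristic $0$ is $C_i^q$ if and only if, for every finite extension $L/K$ and every character $\varphi$ of $\K_q(L)$, some $\varphi$-admissible algebraic extension of $L$ is $C_i$.
\end{MT}

Theorem \ref{th A} also contains a version for uncountable fields. Izquierdo and Lucchini Arteche \cite{ILA} deduce statements on norm groups from statements on zero-cycles over suitable algebraic extensions, and Theorem \ref{MTA} goes in the opposite direction. Its proof uses their method of building an algebraic extension along a diagonal enumeration while keeping a norm condition.\\

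The next two results involve the field of Puiseux series $\Pu(k):=\bigcup_{e\geq1}k\lau{t^{1/e}}$. We call a field \emph{henselian} if it carries a nontrivial henselian valuation, of any rank and any residue characteristic.

\begin{MT}[From a field to its Puiseux series, Theorem \ref{th B}]\label{MTB}~\\
Let $k$ be a $C_i^q$ field of characteristic $0$. Then $\Pu(k)$ is $C_{i+1}^q$. If $k$ is henselian, then $\Pu(k)$ is $C_i^q$.
\end{MT}

\begin{MT}[From Puiseux series to discrete valuations, Theorem \ref{th C}]\label{MTC}~\\
Let $K$ be a henselian discrete valuation field whose residue field $k$ has characteristic $0$. Then $K$ is $C_i^{q+1}$ if and only if $\Pu(k)$ is $C_i^q$.
\end{MT}

\subsection*{Applications to the transition problem}

Together these give the main result of the article.

\begin{MT}[Theorem \ref{th D}]\label{MTD}
Let $K$ be a henselian discrete valuation field whose residue field $k$ has characteristic $0$, and let $i,q\geq0$.
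\begin{itemize}
\item[(i)] If $k$ is henselian, then $K$ is $C_i^{q+1}$ if and only if $k$ is $C_i^q$.
\item[(ii)] For arbitrary $k$, if $k$ is $C_i^q$, then $K$ is $C_{i+1}^{q+1}$.
\end{itemize}
\end{MT}

Part (i) proves Conjecture \ref{conj} for henselian residue fields of characteristic $0$, and shows that its hypothesis $C_{i-1}^q$ is not needed for them. It applies at every step of a tower of Laurent series fields, except possibly the first. To express this, let $\kd(K)$ be the least integer $\delta$, or $\infty$, such that $K$ is $C_i^q$ whenever $i+q\geq\delta$. In characteristic $0$ one has $\kd(K)\geq\cd(K)$, and Kato and Kuzumaki predict equality.

\begin{cor}[Corollary \ref{cor tower}]
Let $k$ be any field of characteristic $0$. There is an $\epsilon\in\{0,1\}$ such that
\[\kd\big(k\lau{t_1}\cdots\lau{t_n}\big)=\kd(k)+n+\epsilon\qquad\text{for all }n\geq1.\]
If $k$ is henselian, one may take $\epsilon=0$.
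\end{cor}

We do not prove Conjecture \ref{conj} for all residue fields, and we do not treat positive residue characteristic. In characteristic $0$ we can say precisely what is missing. Gambardella and Kartas ask in \cite{GK} whether $\Pu(k)$ is $C_i$ for every $C_i$ field $k$. A field is \emph{$\ell$-special} if all its finite extensions have degree a power of $\ell$.

\begin{MT}[Theorem \ref{th E}]\label{MTE}
Fix $i\geq 1$. Theorem \ref{MTD}(i) holds for all $q$ and all residue fields of characteristic $0$ if and only if the question of Gambardella and Kartas has a positive answer for the $\ell$-special $C_i$ fields of characteristic $0$, for all primes $\ell$. When $i=1$, this is also equivalent to Conjecture \ref{conj} in residue characteristic $0$.
\end{MT}

Finally, Theorem \ref{MTA} extends the properties $C_i^q$ from hypersurfaces to systems of forms of equal degree (Corollary \ref{cor systems}).

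\subsection*{Organization of the article}

Section \ref{sec 2} collects the facts we need on $C_i$ fields, norm groups and henselian fields. The three transfer principles are proved in Section \ref{sec 3}, and their consequences are drawn in Section \ref{sec 4}.

\section{Preliminaries and notations}\label{sec 2}

From now on all fields have characteristic $0$, and $i,q\geq0$ are integers.

\subsection{The classical $C_i$ property}

A form of degree $d\geq1$ in $n+1$ variables is called \emph{$i$-large} if $d^i\leq n$, and \emph{isotropic} over a field if it has a nontrivial zero there. A field is therefore $C_i$ when all its $i$-large forms are isotropic. This is expressed by a set of first-order sentences in the language of rings. The $C_0$ fields are the algebraically closed fields.

\begin{theorem}[Lang \cite{Lan}, Nagata \cite{Nag}, Greenberg \cite{Gre}]\label{th LNG}
Let $F$ be a $C_i$ field.
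\begin{itemize}
\item[(i)] Every algebraic extension of $F$ is $C_i$.
\item[(ii)] Any $r$ forms of degree $d$ over $F$ in more than $rd^i$ variables have a common nontrivial zero.
\item[(iii)] The field $F\lau{t}$ is $C_{i+1}$.
\end{itemize}
\end{theorem}

By (i), a $C_i$ field is $C_i^0$. The converse holds for an $\ell$-special field, since a zero-cycle of degree one involves a closed point of degree prime to $\ell$, and such a point is rational.

\subsection{Norm groups and characters}

We use the following properties of Milnor $\mathrm K$-theory, for which we refer to \cite[Ch.~7]{GS}. Products are written with a dot, and restriction maps are left out of the notation.
\begin{itemize}
\item[(K1)] Norms are transitive and satisfy the projection formula. In particular $N_{M/L}(x)=[M:L]\,x$ for $x\in\K_q(L)$.
\item[(K2)] If $L/k$ is finite and $F/k$ is an extension such that $FL:=F\otimes_kL$ is a field, then $N_{FL/F}(x)=N_{L/k}(x)$ in $\K_q(F)$ for all $x\in\K_q(L)$.
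\item[(K3)] A henselian discrete valuation field $K$ with residue field $k$ has a surjective residue map $\partial_K:\K_{q+1}(K)\to\K_q(k)$. For a finite extension $K'/K$ with residue field $k'$, one has $\partial_K\circ N_{K'/K}=N_{k'/k}\circ\partial_{K'}$.
\end{itemize}
A $C_i^q$ field is clearly $C_{i+1}^q$, and it is $C_i^{q+1}$ by the projection formula. Its finite extensions are $C_i^q$ by definition.\\

Given a character $\varphi$ of $\K_q(L)$ and a finite extension $M/L$, we write $\varphi_M:=\varphi\circ N_{M/L}$. By transitivity, $M/L$ is $\varphi$-admissible if and only if $\varphi_M\neq0$. In that case $\varphi_M$ is a character of $\K_q(M)$.

\begin{lemma}\label{lem dual}
Let $Z$ be a nonempty scheme of finite type over $L$. Then $N_q(Z/L)=\K_q(L)$ if and only if, for every character $\varphi$ of $\K_q(L)$, there is a finite $\varphi$-admissible extension $M/L$ with $Z(M)\neq\emptyset$.
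\end{lemma}

\begin{proof}
The second condition says that no character vanishes on $N_q(Z/L)$. By (K1), the group $\K_q(L)/N_q(Z/L)$ is killed by the degree of any closed point of $Z$. A nonzero abelian group of finite exponent has a quotient of prime order, and the lemma follows.
\end{proof}

\subsection{Henselian fields and Puiseux series}

We recall some standard facts on a henselian valued field $(F,w)$. The valuation extends uniquely to any algebraic extension, and the extension is henselian. Every coarsening of $w$ is henselian. A subfield that is algebraically closed in $F$ is henselian for the restriction of $w$, because the roots provided by Hensel's lemma are algebraic over it. If the residue characteristic is $0$, then every maximal subfield of the valuation ring maps isomorphically onto the residue field.

\begin{theorem}[Ax--Kochen, Ershov; see {\cite[\S4.6]{PD}}]\label{th AKE}
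Let $F$ and $F'$ be henselian valued fields of residue characteristic $0$.
\begin{itemize}
\item[(i)] If their residue fields are elementarily equivalent, and so are their ordered value groups, then $F$ and $F'$ are elementarily equivalent.
\item[(ii)] If $F\subset F'$ induces elementary extensions of residue fields and of ordered value groups, then it is an elementary extension. In particular, a form over $F$ that is isotropic over $F'$ is isotropic over $F$.
\end{itemize}
\end{theorem}

The field $\Pu(k)$ is henselian, with residue field $k$ and value group $\Q$. Its finite extensions are therefore unramified: they are the fields $\Pu(L)=\Pu(k)\otimes_kL$ with $L/k$ finite. In particular $\Pu(k)$ is $\ell$-special, or algebraically closed, whenever $k$ is.

\begin{lemma}\label{lem star}
The field $\Pu(k)$ is $C_i^q$ if and only if the following condition holds:
\begin{itemize}
\item[$(\star)$] For every finite extension $k'/k$, every character $\varphi$ of $\K_q(k')$ and every $i$-large form $f$ over $\Pu(k')$, there is a finite $\varphi$-admissible extension $L/k'$ such that $f$ is isotropic over $\Pu(L)$.
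\end{itemize}
\end{lemma}

\begin{proof}
Let $L$ be a field and $\ell$ a prime. Every element of $\Pu(L)^\times$ is the product of an element of $L^\times$ and an $\ell$-th power, so the map $\K_q(L)/\ell\to\K_q(\Pu(L))/\ell$ is onto. It is also injective. Indeed, taking leading coefficients defines a retraction, because the leading coefficients of $x$ and $1-x$ always form a pair of the shape $(a,1)$, $(1,a)$, $(a,1-a)$ or $(a,-a)$, whose symbol is zero.

Restriction is therefore a bijection from the characters $\Phi$ of $\K_q(\Pu(k'))$ to the characters $\varphi$ of $\K_q(k')$. By (K2) and the surjectivity above, a finite extension $\Pu(L)/\Pu(k')$ is $\Phi$-admissible exactly when $L/k'$ is $\varphi$-admissible. We conclude by Lemma \ref{lem dual}.
\end{proof}

In practice we will check $(\star)$ through the following criterion.

\begin{lemma}\label{lem criterion}
Assume that for every finite extension $k'/k$, every character $\varphi$ of $\K_q(k')$ and every countable subfield $k_0\subset k'$, there are a $\varphi$-admissible algebraic extension $E/k'$ and a field $E_0$ with $k_0\subset E_0\subset E$ such that $\Pu(E_0)$ is $C_i$. Then $\Pu(k)$ is $C_i^q$.
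\end{lemma}

\begin{proof}
Take $k'$, $\varphi$ and $f$ as in $(\star)$. The finitely many Puiseux series occurring in $f$ have their coefficients in a countable subfield $k_0$ of $k'$. Choose $E$ and $E_0$ accordingly. Then $f$ is isotropic over $\Pu(E_0)$, hence over $\Pu(E)$.

Let $F\subset\Pu(E)$ be the union of the fields $\Pu(L)$, where $L$ runs through the finite subextensions of $E/k'$. It is henselian, with residue field $E$ and value group $\Q$. By Theorem \ref{th AKE}(ii), the form $f$ is isotropic over $F$, and hence over one of the $\Pu(L)$. This $L$ is $\varphi$-admissible, so $(\star)$ holds.
\end{proof}

\section{Transfer principles for the properties $C_i^q$}\label{sec 3}

In this section we prove Theorems \ref{MTA}, \ref{MTB} and \ref{MTC}.

\subsection{From $C_i^q$ to $C_i$}

\begin{theorem}\label{th A}
For a field $K$, the following are equivalent.
\begin{itemize}
\item[(i)] $K$ is $C_i^q$.
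\item[(ii)] For every finite extension $L/K$, every character $\varphi:\K_q(L)\to\Z/\ell\Z$ and every countable subfield $L_0\subset L$, there are a $\varphi$-admissible algebraic extension $E/L$ and a countable field $E_0$ with $L_0\subset E_0\subset E$, such that $E_0$ is algebraically closed in $E$, is $\ell$-special, and is $C_i$.
\end{itemize}
\end{theorem}

\begin{remark}
If $K$ is countable and $L_0=L$, then $E_0=E$. This gives the direct implication of Theorem \ref{MTA}. The converse is the first paragraph of the proof below.
\end{remark}

\begin{proof}
Assume (ii). Let $f$ be an $i$-large form over a finite extension $L$ of $K$, and let $\varphi$ be a character of $\K_q(L)$. Take for $L_0$ the field generated by the coefficients of $f$. Then $f$ is isotropic over $E_0$, hence over a finite subextension of $E/L$, which is $\varphi$-admissible. Lemma \ref{lem dual} gives (i).\\

Now assume (i), and fix $L$, $\varphi$ and $L_0$. We work inside an algebraic closure of $L$. As in \cite[\S3.1]{ILA}, choose a bijection $\sigma=(\sigma_1,\sigma_2)$ from $\N=\{1,2,\dots\}$ to $\N^2$ with $\sigma_1(n)\leq n$ for all $n$.

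We construct by induction an increasing sequence $(L_n)_{n\geq1}$ of finite $\varphi$-admissible extensions of $L$, and an increasing sequence of countable subfields $F_n\subset L_n$. Each time a field $F_n$ is defined, we fix an enumeration $(f_{n,m})_{m\geq1}$ of the nonzero $i$-large forms over $F_n$. There are countably many of them.

Start with $L_1:=L$ and $F_1:=L_0$. Suppose that the first $n$ terms are defined, and put $f:=f_{\sigma_1(n),\sigma_2(n)}$. This form has its coefficients in $F_{\sigma_1(n)}\subset L_n$. The field $L_n$ is finite over $K$, and $\varphi_{L_n}$ is a character of $\K_q(L_n)$. By (i) and Lemma \ref{lem dual}, there is a finite extension $L_{n+1}/L_n$ over which $f$ has a nontrivial zero $x$ and such that
\[\varphi_{L_{n+1}}=\varphi_{L_n}\circ N_{L_{n+1}/L_n}\neq0 .\]
Let $F_{n+1}$ be the field generated over $F_n$ by the coordinates of $x$. This completes the induction.

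Put $L_\infty:=\bigcup_nL_n$ and $F_\infty:=\bigcup_nF_n$. The field $F_\infty$ is countable. A nonzero $i$-large form over $F_\infty$ equals $f_{a,b}$ for some $a$ and $b$, and so it is isotropic over $F_{\sigma^{-1}(a,b)+1}$. Hence $F_\infty$ is $C_i$.\\

Let $E$ be the fixed field of an $\ell$-Sylow subgroup of the absolute Galois group of $L_\infty$. We check that $E/L$ is $\varphi$-admissible. Let $L(\theta)/L$ be a finite subextension. The minimal polynomial of $\theta$ over $L_\infty$ has degree prime to $\ell$, and its coefficients lie in some $L_n$. So $[L_n(\theta):L_n]$ is prime to $\ell$, and (K1) shows that $\varphi_{L_n(\theta)}$ does not vanish on the image of $\K_q(L_n)$. Thus $L_n(\theta)$ is $\varphi$-admissible, and so is its subfield $L(\theta)$.

Finally, let $E_0$ be the algebraic closure of $F_\infty$ in $E$. It is countable, it contains $L_0$, and it is $C_i$ by Theorem \ref{th LNG}(i). An irreducible polynomial over $E_0$ stays irreducible over $E$, because the coefficients of its monic factors are algebraic over $E_0$. Its degree is therefore a power of $\ell$, and $E_0$ is $\ell$-special.
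\end{proof}

\subsection{From a field to its Puiseux series}

\begin{theorem}\label{th B}
Let $k$ be a field.
\begin{itemize}
\item[(i)] If $\Pu(k)$ is $C_i^q$, then $k$ is $C_i^q$.
\item[(ii)] If $k$ is $C_i^q$, then $\Pu(k)$ is $C_{i+1}^q$.
\item[(iii)] If $k$ is $C_i^q$, and either $k$ is henselian or $i=0$, then $\Pu(k)$ is $C_i^q$.
\end{itemize}
\end{theorem}

Part (iii) rests on the corresponding fact for rational points. The next lemma and proposition are due to Gambardella and Kartas \cite[Thm.~A(2) and its proof]{GK}. We include short proofs, which use only Theorem \ref{th AKE}.

\begin{lemma}\label{lem residue}
Let $F$ be a $C_i$ field endowed with a nontrivial henselian valuation whose residue field $\kappa$ has characteristic $0$. Then $\Pu(\kappa)$ is $C_i$.
\end{lemma}

\begin{proof}
By Zorn's lemma, there is an algebraic extension $M/F$ which is maximal among those with residue field $\kappa$. Its value group $\Gamma$ is divisible. Indeed, if $a\in M^\times$ had valuation outside $p\Gamma$ for a prime $p$, then $M(\sqrt[p]{a})/M$ would be totally ramified of degree $p$, contradicting maximality.

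Every nontrivial divisible ordered abelian group is elementarily equivalent to $\Q$. So $M$ is elementarily equivalent to $\Pu(\kappa)$ by Theorem \ref{th AKE}(i). Since $M$ is $C_i$ by Theorem \ref{th LNG}(i), so is $\Pu(\kappa)$.
\end{proof}

\begin{proposition}\label{prop stable}
If $F$ is a henselian $C_i$ field, then $\Pu(F)$ is $C_i$.
\end{proposition}

\begin{proof}
Let $w$ be a nontrivial henselian valuation on $F$. By compactness, the valued field $(F,w)$ has an elementary extension $(F^*,w^*)$ containing a nonzero element $\tau$ with $w^*(\tau)>w(a)$ for all $a\in F^\times$. The field $F^*$ is $C_i$ and $w^*$ is henselian. Consider the ring
\[\cO:=\{x\in F^*\ :\ w^*(x)\geq w(a)\text{ for some }a\in F^\times\}.\]
It contains $F$ and the valuation ring of $w^*$, and it does not contain $\tau^{-1}$. It is therefore the ring of a nontrivial henselian valuation on $F^*$ of residue characteristic $0$.

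Choose a maximal subfield $F'$ of $\cO$ containing $F$. It is isomorphic to the residue field of $\cO$, so $\Pu(F')$ is $C_i$ by Lemma \ref{lem residue}. We have
\[\Pu(F)\subset\Pu(F')\subset\Pu(F^*).\]
Hence every $i$-large form over $\Pu(F)$ is isotropic over $\Pu(F^*)$. As $F^*$ is an elementary extension of $F$, Theorem \ref{th AKE}(ii), applied to the $t$-adic valuations, shows that such a form is isotropic over $\Pu(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th B}]
For (i), let $f$ be an $i$-large form over a finite extension $k'$ of $k$, and let $\varphi$ be a character of $\K_q(k')$. By Lemma \ref{lem star}, the form $f$ has a nontrivial zero over $\Pu(L)$ for some finite $\varphi$-admissible extension $L/k'$. Scale this zero so that the least valuation of its coordinates is $0$, and reduce it. We get a nontrivial zero over $L$, and Lemma \ref{lem dual} applies.\\

For (ii) and (iii) we use Lemma \ref{lem criterion}. Fix $k'$, $\varphi$ and $k_0$ as in that lemma. When $k$ is henselian, extend its valuation to $k'$ and enlarge $k_0$ so that it contains an element of positive finite valuation. Theorem \ref{th A} gives a $\varphi$-admissible extension $E/k'$ and a $C_i$ field $E_0\supset k_0$ that is algebraically closed in $E$.

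The field $\Pu(E_0)$ is a filtered union of Laurent series fields over $E_0$, so it is $C_{i+1}$ by Theorem \ref{th LNG}(iii). This proves (ii).

If $i=0$, then $E_0$ is algebraically closed, and so is $\Pu(E_0)$. If $k$ is henselian, then the valuation of $E$ is henselian, and its restriction to $E_0$ is henselian and nontrivial. So $\Pu(E_0)$ is $C_i$ by Proposition \ref{prop stable}. This proves (iii).
\end{proof}

\subsection{From Puiseux series to discrete valuations}

\begin{theorem}\label{th C}
Let $K$ be a henselian discrete valuation field with residue field $k$ of characteristic $0$. Then $K$ is $C_i^{q+1}$ if and only if $\Pu(k)$ is $C_i^q$.
\end{theorem}

We identify $k$ with a maximal subfield of the valuation ring of $K$. Every uniformizer $t$ then gives an embedding of $K$ in its completion $k\lau{t}$. For a finite extension $L/k$ and an integer $e\geq1$, the subfield $KL(t^{1/e})$ of $L\lau{t^{1/e}}$ is henselian, with residue field $L$ and uniformizer $t^{1/e}$.

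The first half of the proof adjoins roots of a uniformizer, as in \cite{Wit} and \cite{GK}. We let the uniformizer vary, which makes a separate hypothesis for symbols of units unnecessary. A hypothesis of that kind was removed from Wittenberg's transition theorem in \cite[Rem.~3.3]{ILA22}.

\begin{proof}
Assume that $\Pu(k)$ is $C_i^q$. A finite extension of $K$ is a henselian discrete valuation field whose residue field $k'$ is finite over $k$, and $\Pu(k')$ is again $C_i^q$. By Lemma \ref{lem dual}, it is therefore enough to prove the following: for every $i$-large form $f$ over $K$ and every character $\Phi:\K_{q+1}(K)\to\Z/\ell\Z$, the form $f$ is isotropic over a finite $\Phi$-admissible extension of $K$.

Let $\pi_0$ be a uniformizer. The group $K^\times/\ell$ is generated by $\pi_0$ and $k^\times$, and $\{\pi_0,\pi_0\}=\{\pi_0,-1\}$. So $\K_{q+1}(K)/\ell$ is generated by the elements $\{\pi_0\}\cdot y$ and $\{u\}\cdot y$, with $u\in k^\times$ and $y\in\K_q(k)$. Since $\{u\}\cdot y=\{u\pi_0\}\cdot y-\{\pi_0\}\cdot y$, there is a uniformizer $\pi$ for which the homomorphism
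\[\varphi:\K_q(k)\to\Z/\ell\Z,\qquad y\mapsto\Phi(\{\pi\}\cdot y)\]
is nonzero. Put $t:=-\pi$ and view $K$ inside $k\lau{t}\subset\Pu(k)$.

By Lemma \ref{lem star}, there are a finite $\varphi$-admissible extension $L/k$ and an integer $e\geq1$ such that $f$ is isotropic over $L\lau{t^{1/e}}$. By Theorem \ref{th AKE}(ii), it is isotropic over $K':=KL(t^{1/e})$. The minimal polynomial of $t^{1/e}$ over $KL$ is $X^e-t$, so $N_{K'/KL}(-t^{1/e})=-t=\pi$. For $z\in\K_q(L)$, properties (K1) and (K2) give
\[N_{K'/K}\big(\{-t^{1/e}\}\cdot z\big)=N_{KL/K}\big(\{\pi\}\cdot z\big)=\{\pi\}\cdot N_{L/k}(z).\]
The value of $\Phi$ on this element is $\varphi_L(z)$, which is nonzero for some $z$. Hence $K'$ is $\Phi$-admissible, as required.\\

Conversely, assume that $K$ is $C_i^{q+1}$. We check the hypothesis of Lemma \ref{lem criterion}. Replacing $K$ by $Kk'$, we may suppose that $k'=k$. Let $\varphi$ be a character of $\K_q(k)$, let $k_0\subset k$ be a countable subfield, and let $t$ be a uniformizer of $K$.

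By (K3), the map $\Phi:=\varphi\circ\partial_K$ is a character of $\K_{q+1}(K)$. Apply Theorem \ref{th A} to $\Phi$ and to the countable subfield $k_0(t)$ of $K$. We get a $\Phi$-admissible algebraic extension $\cE/K$, and a $C_i$ field $\cE_0\supset k_0(t)$ that is algebraically closed in $\cE$. Let $E$ and $E_0$ be the residue fields of $\cE$ and $\cE_0$. Then $E/k$ is algebraic and $k_0\subset E_0\subset E$.

The valuation of $\cE_0$ is henselian, and it is nontrivial because $t\in\cE_0$. So $\Pu(E_0)$ is $C_i$ by Lemma \ref{lem residue}.

It remains to see that $E/k$ is $\varphi$-admissible. Each of its finite subextensions is contained in the residue field $L$ of some finite subextension $K'$ of $\cE/K$. By (K3),
\[\varphi_L\circ\partial_{K'}=\Phi_{K'}\neq0,\]
and hence $\varphi_L\neq0$.
\end{proof}

\section{Applications}\label{sec 4}

We now prove Theorems \ref{MTD} and \ref{MTE} and their corollaries.

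\subsection{The transition theorem}

\begin{theorem}\label{th D}
Let $K$ be a henselian discrete valuation field with residue field $k$ of characteristic $0$.
\begin{itemize}
\item[(i)] If $k$ is henselian, then $K$ is $C_i^{q+1}$ if and only if $k$ is $C_i^q$. In particular, Conjecture \ref{conj} holds for $K$.
\item[(ii)] If $k$ is $C_i^q$, then $K$ is $C_{i+1}^{q+1}$.
\item[(iii)] If $k$ is $C_i^0$, then $K$ is $C_{i+1}^0$.
\end{itemize}
\end{theorem}

\begin{proof}
Parts (i) and (ii) follow at once from Theorems \ref{th B} and \ref{th C}.

Part (iii) is Greenberg's theorem for zero-cycles. Its hypothesis passes to finite extensions of $K$. So it is enough to show that, for every prime $\ell$, an $(i+1)$-large form $f$ over $K$ is isotropic over an extension of degree prime to $\ell$. Embed $K$ in $k\lau{t}$, and choose a countable subfield $k_0\subset k$ such that $f$ has coefficients in $k_0\lau{t}$. Apply Theorem \ref{th A} to the character $\K_0(k)=\Z\to\Z/\ell\Z$. We get a $C_i$ field $E_0\supset k_0$ inside an algebraic extension $E/k$ whose finite subextensions have degree prime to $\ell$.

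By Theorem \ref{th LNG}(iii), the form $f$ is isotropic over $E_0\lau{t}\subset E\lau{t}$. The subfield $KE$ of $E\lau{t}$ is henselian, with residue field $E$ and value group $\Z$. By Theorem \ref{th AKE}(ii), the form $f$ is isotropic over $KE$, and hence over $KL$ for a finite subextension $L$ of $E/k$.
\end{proof}

\subsection{Towers of Laurent series fields}

Recall that $\kd(K)$ is the least $\delta$ such that $K$ is $C_i^q$ whenever $i+q\geq\delta$. By monotonicity in $i$ and $q$, it is enough to test the pairs with $i+q=\delta$.

\begin{proposition}\label{prop kd}
Let $K$ be a henselian discrete valuation field with residue field $k$ of characteristic $0$. Then
\[\kd(K)=\kd(\Pu(k))+1\qquad\text{and}\qquad\kd(k)\leq\kd(\Pu(k))\leq\kd(k)+1 .\]
If $k$ is henselian, then $\kd(\Pu(k))=\kd(k)$.
\end{proposition}

\begin{proof}
The inequality $\kd(k)\leq\kd(\Pu(k))$ follows from Theorem \ref{th B}(i), and the last assertion then follows from Theorem \ref{th B}(iii). Suppose that $\kd(k)=\delta<\infty$ and $i+q=\delta+1$. If $i\geq1$, then $\Pu(k)$ is $C_i^q$ by Theorem \ref{th B}(ii). If $i=0$, the same holds by Theorem \ref{th B}(iii). Hence $\kd(\Pu(k))\leq\delta+1$.

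Next, $K$ is not $C_0^0$, because for a uniformizer $t$ the form $X^2-tY^2$ is isotropic only over extensions of even degree. So $\kd(K)\geq1$, and Theorem \ref{th C} gives $\kd(\Pu(k))\leq\kd(K)-1$. Conversely, suppose that $\kd(\Pu(k))=\delta<\infty$ and $i+q=\delta+1$. If $q\geq1$, then $K$ is $C_i^q$ by Theorem \ref{th C}. If $q=0$, then $k$ is $C_\delta^0$ by Theorem \ref{th B}(i), and $K$ is $C_{\delta+1}^0$ by Theorem \ref{th D}(iii).
\end{proof}

\begin{corollary}\label{cor tower}
Let $k$ be a field of characteristic $0$, and put $K_n:=k\lau{t_1}\cdots\lau{t_n}$ for $n\geq1$.
\begin{itemize}
\item[(i)] $K_n$ is $C_i^{q+n}$ if and only if $\Pu(k)$ is $C_i^q$.
\item[(ii)] $\kd(K_n)=\kd(\Pu(k))+n$, and this equals $\kd(k)+n$ or $\kd(k)+n+1$.
\item[(iii)] Suppose that $k$ is henselian. Then $K_n$ is $C_i^{q+n}$ if and only if $k$ is $C_i^q$, and $\kd(K_n)=\kd(k)+n$. In particular, $\kd(K_n)=\cd(K_n)$ if and only if $\kd(k)=\cd(k)$.
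\end{itemize}
\end{corollary}

\begin{proof}
For $n=1$, parts (i) and (ii) are Theorem \ref{th C} and Proposition \ref{prop kd}. For $n\geq2$, the residue field $K_{n-1}$ of $K_n$ is henselian, so we can apply Theorem \ref{th D}(i) and Proposition \ref{prop kd} inductively. Part (iii) follows from (i), (ii), Theorem \ref{th B} and the equality $\cd(K_n)=\cd(k)+n$ (see \cite[II.4.3]{Ser}).
\end{proof}

\begin{remark}
Let $k$ be a $p$-adic field. It is $C_1^1$ by \cite[Cor.~5.5]{Wit}, so part (iii) shows directly that $K_n$ is $C_1^{n+1}$. For $k=\Q_p$ this recovers a corollary of \cite{GK}, without going through any strengthening of the property $C_1^1$.
\end{remark}

\subsection{Arbitrary residue fields}

\begin{theorem}\label{th E}
Fix $i\geq1$. The following statements, in which $k$ has characteristic $0$, are equivalent.
\begin{itemize}
\item[(i)] For every $q\geq0$ and every $C_i^q$ field $k$, every henselian discrete valuation field with residue field $k$ is $C_i^{q+1}$.
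\item[(ii)] For every $C_i^0$ field $k$, the field $k\lau{t}$ is $C_i^1$.
\item[(iii)] For every prime $\ell$ and every $\ell$-special $C_i$ field $k$, the field $\Pu(k)$ is $C_i$.
\end{itemize}
They imply Conjecture \ref{conj} in residue characteristic $0$, for this $i$ and all $q$. For $i=1$, they follow from the case $i=q=1$ of that conjecture in residue characteristic $0$.
\end{theorem}

\begin{proof}
Statement (i) implies (ii), as well as Conjecture \ref{conj} in residue characteristic $0$ for this $i$.

Assume (ii), and let $k$ be an $\ell$-special $C_i$ field. It is $C_i^0$, so $k\lau{t}$ is $C_i^1$, and $\Pu(k)$ is $C_i^0$ by Theorem \ref{th C}. Being $\ell$-special, $\Pu(k)$ is $C_i$. This proves (iii).

Assume (iii), and let $k$ be a $C_i^q$ field. The fields $E_0$ given by Theorem \ref{th A} are $\ell$-special and $C_i$, so the fields $\Pu(E_0)$ are $C_i$. By Lemma \ref{lem criterion}, the field $\Pu(k)$ is $C_i^q$, and Theorem \ref{th C} gives (i).

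Finally, take $i=1$, and let $k$ be an $\ell$-special $C_1$ field. The norm maps between finite extensions of $k$ are surjective on multiplicative groups \cite[II.3.2]{Ser}. So $k$ is $C_0^1$ as well as $C_1^0$. The case $i=q=1$ of Conjecture \ref{conj} then says that $k\lau{t}$ is $C_1^1$, and we deduce as above that $\Pu(k)$ is $C_1$.
\end{proof}

\subsection{Systems of forms}

Theorem \ref{th A} also transports the theorem of Lang and Nagata to all values of $q$.

\begin{corollary}\label{cor systems}
Let $K$ be a $C_i^q$ field of characteristic $0$, and let $L/K$ be finite. Let $Z\subset\mathbb P^n_L$ be defined by $r\geq1$ forms of degree $d\geq1$, with $rd^i\leq n$. Then $N_q(Z/L)=\K_q(L)$.
\end{corollary}

\begin{proof}
The scheme $Z$ is nonempty, since $r\leq n$. Let $\varphi$ be a character of $\K_q(L)$, and apply Theorem \ref{th A} with $L_0$ the field generated by the coefficients of the forms. By Theorem \ref{th LNG}(ii), the forms have a common nontrivial zero over $E_0$. This zero is defined over a finite subextension of $E/L$, which is $\varphi$-admissible. We conclude by Lemma \ref{lem dual}.
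\end{proof}

\end{document}
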